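\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\uH}{u^H}
\newcommand{\uO}{u^{\mathrm{Opt}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Twenty (fewer) questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element of $\{1,\ldots,n\}$ is drawn from a known distribution $\pi$, and must be found using Yes/No questions from a set that was fixed before $\pi$ was announced. Dagan, Filmus, Gabizon and Moran asked how small this set can be. We sharpen both of their main results and answer their three open questions.

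First, $n+O(\log^{7/4}n)$ questions suffice for an average cost of $H(\pi)+1$. The previous bound was $2n-3$, and $n$ questions are necessary. For cost $H(\pi)+r$, the optimal number is $(1+o(1))(r!\,n)^{1/r}$ for all integers $1\le r=o(\log n)$.

Second, the number of questions needed to match Huffman codes exactly is $G(\alpha)^n$ up to polynomial factors, for every $n=\alpha2^m$, where $G$ is an elementary function that we give in closed form. Its values range from $\sqrt5-1$ to $5/4$. We also construct an explicit set of $G(\alpha)^{n+o(n)}$ questions with which optimal strategies can be computed in polynomial time.
\end{abstract}

\section{Introduction}

In the distributional ``20 questions'' game, Alice draws a secret $x$ from a distribution $\pi$ on $n$ elements. Bob knows $\pi$, and tries to find $x$ with few Yes/No questions on average. He needs at least $H(\pi)$ questions, and a Huffman code attains the optimal cost, which is below $H(\pi)+1$. Dagan, Filmus, Gabizon and Moran~\cite{DFGM} required Bob to take his questions from one set $\cQ$, the same for all $\pi$, and proposed two benchmarks:
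\begin{enumerate}
\item $\cQ$ has \emph{redundancy at most $r$} if every $\pi$ has a strategy using $\cQ$ of cost at most $H(\pi)+r$. The least size of such a set is $\uH(n,r)$.
\item $\cQ$ is \emph{optimal} if every $\pi$ has a strategy using $\cQ$ that costs no more than a Huffman code. The least size of such a set is $\uO(n,0)$.
\end{enumerate}

\paragraph{Information-theoretical benchmark.}
The first main theorem of~\cite{DFGM} says that comparisons and equality tests together have redundancy $1$. The equality tests are indispensable, so $n\le\uH(n,1)\le2n-3$. The third open question of that paper asks for the limit of $\uH(n,1)/n$. We show that the limit is $1$.

\begin{theorem*}[restatement of Theorem~\ref{thm:one}]
For $n\ge3$, we have $n+\log n-3\le\uH(n,1)\le n+O(\log^{7/4}n)$.
\end{theorem*}

With a larger power of $\log n$, the extra questions can be very simple: it is enough to ask ``$(x\bmod q)<c$?'' for small primes $q$.

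For larger integers $r$, the bounds of~\cite{DFGM} are $\frac1ern^{1/r}\le\uH(n,r)\le2rn^{1/r}$. We find the leading constant throughout the range in which $n^{1/r}\to\infty$.

\begin{theorem*}[restatement of Theorem~\ref{thm:r}]
For integers $1\le r=o(\log n)$, we have $\uH(n,r)=(1+o(1))(r!\,n)^{1/r}$.
\end{theorem*}

\paragraph{Combinatorial benchmark.}
The second main theorem of~\cite{DFGM} is the bound $\uO(n,0)\le1.25^{n+o(n)}$, which is tight for $n=5\cdot2^m$. The first open question there asks for the correct base $G(\alpha)$ when $n=\alpha2^m$ and $1\le\alpha<2$. Filmus and Mehalel~\cite{FM} proved that this base exists, and that $1.236\le G(\alpha)<1.25$ for $\alpha\ne5/4$. They describe it by a non-convex optimization problem in infinitely many variables, which they could solve only at $\alpha=5/4$. We show that
\begin{equation}\label{eq:G}
G(\alpha)=\begin{cases}
2^{\,h(\frac1{4\alpha})-\frac1{2\alpha}}&\text{if }1\le\alpha\le1+\frac1{\sqrt2},\\[6pt]
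\left(\frac4{2\alpha-1}\right)^{1-\frac1{2\alpha}}(\alpha-1)^{1-\frac1\alpha}&\text{if }1+\frac1{\sqrt2}<\alpha<2,
\end{cases}
\end{equation}
where $h$ is the binary entropy function. We also reduce the error from subexponential to polynomial.

\begin{theorem*}[restatement of Theorem~\ref{thm:G} and Corollary~\ref{cor:liminf}]
For every $n=\alpha2^m$,
\[
G(\alpha)^n/O(\sqrt n)\le\uO(n,0)\le n^{O(1)}G(\alpha)^n.
\]
In particular, $\liminf_n\uO(n,0)^{1/n}=\sqrt5-1=1.23606\ldots$
\end{theorem*}

The upper bounds of~\cite{DFGM,FM} choose the questions at random, and the best explicit optimal set had size $\Theta(2^{n/2})$. The second open question of~\cite{DFGM} asks for an explicit and efficient set of size $1.25^{n+o(n)}$. We give one that has the optimal exponent for every $n$.

\begin{theorem*}[restatement of Theorem~\ref{thm:explicit}]
There is an explicit optimal set of $G(\alpha)^{n+o(n)}$ questions. Its questions can be evaluated, and optimal strategies using it can be found, in deterministic polynomial time.
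\end{theorem*}

We do not determine the exact order of $\uH(n,1)-n$, or the exact polynomial factor in $\uO(n,0)$.

\paragraph{Related work.}
Our algorithm for redundancy $1$ is the threshold algorithm of~\cite{DFGM}, which builds on weight balancing~\cite{Rissanen}, run with different questions. Charging its losses to the most probable element is also an idea of~\cite{DFGM}. The new point is that there is enough slack to pay for hashing. Gill and Wu~\cite{GW} showed that unrestricted strategies attain $H(\pi)+1$ even if they must end with a correct guess, and we need this stronger property for restricted ones. The hashing arguments use standard tools: flat sources~\cite{CG} and fingerprints modulo primes~\cite{KR}. Labelling elements by $r$-subsets is a standard example of a witness code~\cite{CRZ}.

The method behind our lower bound on $\uO(n,0)$ is that of~\cite{DFGM}. Hard distributions with several probability levels were introduced in~\cite{FM}, where they give the constant $1.236$. We optimize the two-level case exactly. The main new step is the matching upper bound. Our explicit construction searches exhaustively in short blocks, in the spirit of~\cite{NSS} and of type covering~\cite{CK}.

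\section{Preliminaries}

\paragraph{Notation.}
Let $X_n=\{1,\ldots,n\}$ with $n\ge2$. Questions are subsets of $X_n$. The logarithm $\log$, the entropies $H$ and $h$, and the divergence $D(\cdot\|\cdot)$ are in base $2$. We write $\pi_{\max}$ for the largest probability in $\pi$. Implied constants are absolute unless stated otherwise.

\paragraph{Decision trees.}
A strategy for $\pi$ is a decision tree that identifies every element in the support of $\pi$. Its cost is the expected number of questions. We allow questions whose answer is already known, since deleting them only lowers the cost. If node $v$ is reached with probability $P_v$, and the answer at $v$ has conditional entropy $h_v$, then the chain rule gives $H(\pi)=\sum_vP_vh_v$.

\paragraph{Dyadic distributions.}
We call $\mu$ \emph{dyadic} if its nonzero probabilities are powers of $2$ and it is not a point mass. A \emph{splitter} of $\mu$ is a set of mass exactly $1/2$, and $\Spl(\mu)$ is the family of splitters.

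\paragraph{Known facts.}
We use the following results of~\cite{DFGM}.
\begin{itemize}
\item[(F1)] If $\cQ$ has redundancy at most $r$, then each element is distinguished from all others by at most $\lfloor r\rfloor$ questions of $\cQ$, and $n\le\sum_{i\le r}\binom{|\cQ|}i$.
\item[(F2)] If $\mu$ is dyadic and $\mu(A)\ge1/2$, then some prefix of $A$, listed from heaviest to lightest, is a splitter.
\item[(F3)] $\cQ$ is optimal if and only if it contains a splitter of every dyadic distribution. An optimal strategy for $\pi$ is then obtained by recursively splitting $\mu_x=2^{-d_x}$, where $d_x$ is the depth of $x$ in a Huffman tree for $\pi$.
\item[(F4)] There are at most $n^n$ dyadic distributions on $X_n$.
\end{itemize}

\paragraph{Random subsets.}
For a finite set $B$, let $U_B$ be the distribution that picks a uniform size in $\{0,\ldots,|B|\}$ and then a uniform subset of $B$ of that size. If $R$ includes the elements of $B$ independently with a common probability, then $R(S)\le1/\binom{|B|}{|S|}$, and so
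\begin{equation}\label{eq:U}
U_B(S)\ge R(S)/(|B|+1)\qquad\text{for all }S\subseteq B.
\end{equation}

\section{Hashed comparisons and equality tests}

\begin{theorem}\label{thm:one}
For $n\ge3$,
\[
n+\log n-3\le\uH(n,1)\le n+O(\log^{7/4}n).
\]
Moreover, redundancy $1$ is achieved by the equality tests together with $O(\log^4n\log\log n)$ questions of the form ``$(x\bmod q)<c$?''.
\end{theorem}

We first show that equality tests can be combined with any set of questions that cuts every distribution nearly as evenly as comparisons do. We then construct small sets of this kind.

\begin{definition}
Fix $\eps=10^{-3}$. The \emph{bias} of a question $Q$ under $\pi$ is $|2\pi(Q)-1|$. A set of questions $\cF$ is \emph{balancing} if for every $\pi$ it contains a question of bias at most
\begin{equation}\label{eq:bal}
\pi_{\max}+\eps\pi_{\max}^{2/3}+\eps/\sqrt{\log n}.
\end{equation}
\end{definition}

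\subsection{The algorithm}

Let $\cF$ be balancing. The \emph{leader} of a distribution is the smallest of its most probable elements.

\paragraph{Algorithm $A_\cF$.}
Repeat the following, with $\pi$ conditioned on the answers so far.
\begin{enumerate}
\item If $\pi_{\max}\ge0.29$, make a \emph{guess}: ask whether $x$ is the leader. Stop if the answer is Yes.
\item Otherwise, make a \emph{cut}: ask a question of $\cF$ whose bias is at most~\eqref{eq:bal}.
\end{enumerate}
Cuts have bias below $0.292$, so they shrink the support. Hence the algorithm always ends, and its last question is a correct guess.

\begin{lemma}\label{lem:alg}
The expected number of cuts and wrong guesses made by $A_\cF$ is at most $H(\pi)$.
\end{lemma}

\begin{proof}
Let $x_v$ be the leader at node $v$, and let $p_v=\pi(x_v)/P_v$ be its conditional probability. By the chain rule, we have to show that $\sum_vP_ve_v\le0$, where
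\[
e_v=\begin{cases}f(p_v):=1-p_v-h(p_v)&\text{at a guess},\\ 1-h\bigl(\frac{1+\beta}2\bigr)&\text{at a cut of bias }\beta.\end{cases}
\]
The function $f$ is convex, with $f(0.29)<-0.158$, $f(0.82)<-0.49$ and $f(1)=0$. Therefore
\begin{equation}\label{eq:f}
f\le0\text{ on }[0.29,1],\qquad f(p)\le-0.54p\text{ on }[0.29,0.82].
\end{equation}
The power series of $(1-h(\frac{1+\beta}2))/\beta^2$ has nonnegative coefficients, and its value at $0.3$ is below $0.74$. So at a cut we have $e_v\le0.74\beta^2<0.07$, and Cauchy--Schwarz applied to~\eqref{eq:bal} gives
\begin{equation}\label{eq:cut}
e_v\le\tfrac34\bigl(p_v^2+\eps p_v^{4/3}+\eps/\log n\bigr).
\end{equation}

Partition the cuts into maximal connected subtrees. Let $S$ be one of them, let $P$ be the probability of reaching its root, and let $L$ be the set of guesses whose parent lies in $S$. All guesses contribute non-positively, so it suffices to show that the total contribution of $S\cup L$ is non-positive.

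Each answer to a cut has conditional probability at least $0.354$. Thus every $\ell\in L$ has $p_\ell\le0.29/0.354<0.82$, and by~\eqref{eq:f} it contributes at most $-0.54\,\pi(x_\ell)$.

The leader at a cut remains the leader in the child that contains it. Hence each $v\in S$ has $x_v=x_\ell$ for exactly one $\ell\in L$, and the nodes assigned to a given $\ell$ form a path, possibly empty. Let $q_1,q_2,\ldots$ be the values $p_v$ on this path, from the bottom up. Then $q_1<0.29$ and $q_{i+1}\le q_i(1+q_{i+1}+2\eps)/2$, that is,
\[
q_{i+1}\le1.002\,q_i/(2-q_i).
\]
So $q_2<0.17$, and $q_{i+1}\le0.55q_i$ for $i\ge2$. It follows that $\sum q_i<0.67$ and $\sum q_i^{1/3}<4$. On the path we have $P_vp_v=\pi(x_\ell)$, so the first two terms of~\eqref{eq:cut} contribute at most $\frac34(0.67+4\eps)\pi(x_\ell)<0.51\,\pi(x_\ell)$.

The chain rule, applied at the root of $S$, gives $0.93\sum_{v\in S}P_v\le P\log n$. So the last term of~\eqref{eq:cut} contributes at most $\eps P$ over all of $S$. Finally, $\sum_{\ell\in L}\pi(x_\ell)\ge0.29\sum_{\ell\in L}P_\ell=0.29P$. The total is therefore at most $(-0.03\cdot0.29+\eps)P<0$.
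\end{proof}

\subsection{Small balancing sets}

Let $\chi$ map $X_n$ to an interval of integers, whose members we call \emph{letters}. The \emph{comparisons of $\chi$} are the questions ``$\chi(x)<c$?''. The \emph{median letter} is the least $c$ with $\pi(\chi\le c)\ge1/2$. For this $c$, the biases of ``$\chi(x)<c$?'' and ``$\chi(x)<c+1$?'' add up to $2\pi(\chi=c)$. So some comparison has bias at most the mass of the median letter.

\begin{lemma}\label{lem:coarse}
Suppose that any two distinct elements collide under at most a $\delta$ fraction of the maps $\chi_1,\ldots,\chi_M$. Then for every $\pi$, some comparison of some $\chi_j$ has bias at most $\pi_{\max}+\sqrt\delta$.
\end{lemma}

\begin{proof}
For some $j$, the sum of $\pi(x)\pi(x')$ over ordered pairs $x\ne x'$ that collide under $\chi_j$ is at most $\delta$. The mass $w$ of any letter then satisfies $w^2\le\pi_{\max}w+\delta$, so $w\le\pi_{\max}+\sqrt\delta$.
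\end{proof}

When $\pi_{\max}$ is small, the location of the median is predictable, and we need fine resolution only near that location.

\begin{lemma}\label{lem:fine}
Let $k\ge4$ be an integer and let $N_k=\lceil8k^2\ln(2k+2)\rceil$. There is a set of $O(k^3\log n)$ questions that contains a question of bias at most $2/k^2$ for every $\pi$ with $\pi_{\max}\le1/N_k$.
\end{lemma}

\begin{proof}
Let $\nu$ be the distribution on $\{0,\ldots,2k+1\}$ that gives mass $1/2-1/k$ to each end letter and $1/k^2$ to each of the others. Put $N=N_k$ and $M=\lceil9k^2\ln n\rceil$, and draw all values of $\chi_1,\ldots,\chi_M$ independently from $\nu$. The variable
\[
\xi(j,c,x)=\bigl(\mathbf 1[\chi_j(x)=c]-\nu_c\bigr)/\sqrt{\nu_c}
\]
has mean $0$ and variance at most $1$, and is at most $k$. Since $e^s\le1+s+s^2$ for $s\le1$, we get $\E e^{\xi/(2k)}\le e^{1/(4k^2)}$. Hence for a fixed $N$-element set $S$ and fixed letters $c_1,\ldots,c_M$, the inequality
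\[
\frac1N\sum_{x\in S}\sum_{j=1}^M\xi(j,c_j,x)\le\frac Mk
\]
fails with probability at most $e^{-NM/(4k^2)}$. There are at most $n^N(2k+2)^M<e^{NM/(4k^2)}$ such inequalities, so we can fix maps that satisfy all of them.

A distribution with $\pi_{\max}\le1/N$ is a mixture of uniform distributions on $N$-element sets. Thus $\sum_j\E_{x\sim\pi}\xi(j,c_j,x)\le M/k$ for all $c_1,\ldots,c_M$. Choosing each $c_j$ to maximize its term, we find a $j$ such that
\[
\pi(\chi_j=c)\le\nu_c+\sqrt{\nu_c}/k\qquad\text{for all letters }c.
\]
Both end letters then have mass below $1/2$. So the median letter is one of the others, and has mass at most $2/k^2$. The comparisons of the $\chi_j$ form the required set.
\end{proof}

\begin{corollary}\label{cor:bal}
There is a balancing set of size $O(\log^{7/4}n)$.
\end{corollary}

\begin{proof}
Let $K$ be the least power of $2$ with $2/K^2\le\eps/\sqrt{\log n}$. Take the sets of Lemma~\ref{lem:fine} for $k=4,8,\ldots,K$. Their total size is $O(K^3\log n)=O(\log^{7/4}n)$.

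Let $p=\pi_{\max}$, and suppose that $p\le p_*$ for a sufficiently small constant $p_*$. Use the largest of these $k$ with $p\le1/N_k$. If $k=K$, the bias is at most $\eps/\sqrt{\log n}$. Otherwise $p>1/N_{2k}$, and the bias is at most $2/k^2=O(p\log(1/p))\le\eps p^{2/3}$.

For $p>p_*$, use Lemma~\ref{lem:coarse} with the constant $\delta=\eps^2p_*^{4/3}$. By the Chernoff bound, $O(\log n)$ random maps into $\lceil2/\delta\rceil$ letters satisfy its hypothesis with positive probability. This adds $O(\log n)$ questions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The upper bound follows from Lemma~\ref{lem:alg} and Corollary~\ref{cor:bal}.

For the explicit version, take the maps $x\mapsto x\bmod q$ for the first $M=\lceil\eps^{-2}\log^2n\rceil$ primes $q$. A difference of distinct elements has at most $\log n$ prime factors, so Lemma~\ref{lem:coarse} applies with $\delta=\eps^2/\log n$. The $O(M^2\log M)$ comparisons of these maps are therefore balancing.

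For the lower bound, (F1) shows that a set of redundancy $1$ contains all $n$ equality tests, up to complementation. Suppose that some eight elements agree on all of its other questions. The uniform distribution on these elements then costs at least $(1+2+\cdots+7+7)/8>4$, while its entropy is $3$. This is impossible, so there are at least $\log(n/7)$ other questions.
\end{proof}

\section{Information-theoretical benchmark --- higher redundancy}

\begin{theorem}\label{thm:r}
For all integers $r\ge1$,
\begin{equation}\label{eq:r}
(r!\,n)^{1/r}-r\le\uH(n,r)\le(r!\,n)^{1/r}+r+O(\log^{7/4}n).
\end{equation}
If $r=o(\log n)$, then $\uH(n,r)=(1+o(1))(r!\,n)^{1/r}$. The same estimates hold for $\uH(n,r')$ whenever $\lfloor r'\rfloor=r$.
\end{theorem}

\subsection{Upper bound}

Let $m=\lceil(r!\,n)^{1/r}\rceil+r-1$, so that $\binom mr\ge n$. Label the elements $x\in X_n$ by distinct $r$-subsets $S_x$ of $\{1,\ldots,m\}$. Our questions are the $m$ questions ``$j\in S_x$?'' and the set $\cF$ of Corollary~\ref{cor:bal}.

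We simulate $A_\cF$. To test whether $x=y$, ask ``$j\in S_x$?'' for each $j\in S_y$ in turn, skipping those $j$ that have already received a Yes, and stopping at the first No. A wrong guess produces exactly one No, and the correct guess produces none. During the whole game these questions receive only $r$ Yes answers, one for each member of $S_x$. By Lemma~\ref{lem:alg} the cost is at most $H(\pi)+r$. This proves the upper bound in~\eqref{eq:r}.

Now suppose that $a=(\log n)/r\to\infty$. If $r\le a^2$, the error term in~\eqref{eq:r} is $O(a^6)$, while the main term is at least $2^a$. Otherwise, write $r=\sum r_i$ with integers $a\le r_i\le a^2$, and put $n_i=\lceil2^{ar_i}\rceil$. As in~\cite{DFGM}, embed $X_n$ in $\prod X_{n_i}$ and find the coordinates one at a time. Redundancies add, by the chain rule. So~\eqref{eq:r} and Stirling's formula give
\[
\uH(n,r)\le\sum_i\uH(n_i,r_i)\le(1+o(1))\sum_i\frac{r_i}e2^a\le(1+o(1))(r!\,n)^{1/r}.
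\]

\subsection{Lower bound}

Let $\cQ$ have redundancy at most $r'$, where $\lfloor r'\rfloor=r$. By (F1),
\[
n\le\sum_{i\le r}\binom{|\cQ|}i\le\binom{|\cQ|+r}r\le\frac{(|\cQ|+r)^r}{r!}.
\]
This is the lower bound in~\eqref{eq:r}. Since $(r!\,n)^{1/r}\ge rn^{1/r}/e$, the term $-r$ is negligible when $r=o(\log n)$. This completes the proof of Theorem~\ref{thm:r}.

\section{Combinatorial benchmark --- optimal sets of questions}

Throughout this section $n=\alpha2^m$, where $m$ is an integer and $1\le\alpha<2$, and $G=G(\alpha)$ is defined by~\eqref{eq:G}. In the proofs we may assume that $n$ exceeds a large absolute constant.

\begin{theorem}\label{thm:G}
For all $n$, we have $G^n/O(\sqrt n)\le\uO(n,0)\le n^{O(1)}G^n$.
\end{theorem}

\begin{corollary}\label{cor:liminf}
We have $\liminf_{n\to\infty}\uO(n,0)^{1/n}=\sqrt5-1$.
\end{corollary}

\begin{theorem}\label{thm:explicit}
There is an optimal set of questions $\{Q_\sigma:\sigma\in\{0,1\}^\Lambda\}$ with $\Lambda=n\log G+o(n)$ for which the following tasks take deterministic polynomial time:
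\begin{enumerate}
\item Given $n$ and $\sigma$, list the elements of $Q_\sigma$.
\item Given $\pi$, construct an optimal decision tree for $\pi$ using these questions.
\end{enumerate}
\end{theorem}

\paragraph{Section organization.}
Section~\ref{sec:G} collects properties of $G$, and Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:key} contains the inequality behind both upper bounds. We use it to prove Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}, and to finish the proof of Theorem~\ref{thm:G} in Section~\ref{sec:poly}.

\subsection{The function $G$}\label{sec:G}

Call $W>0$ \emph{admissible} if $Wn=2^j$ for some $j\in\mathbb Z$. Let $\omega$ be the unique admissible number in $[1-1/\sqrt2,\,2-\sqrt2)$. It equals $1/(2\alpha)$ in the first case of~\eqref{eq:G}, and $1/\alpha$ in the second. For $0<W<2$, define
\begin{align*}
\phi_W(y)&=\log(1+y)-\frac W2\log(4y),&y_W&=\frac W{2-W},\\
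\psi_W(y)&=\log(1+y)+\frac W2\log\frac{2(1-y)}{(1+y)^2},&y_W^*&=\frac{2-3W}{2-W}.
\end{align*}
Differentiation shows that $\phi_W$ has its minimum at $y_W$, where its value is
\[
g(W):=h(W/2)-W,
\]
and that $\psi_W'(y)$ has the sign of $y_W^*-y$ on $(0,1)$. Substitution in~\eqref{eq:G} gives
\[
\log G=\begin{cases}g(\omega)&\text{if }\omega\le1/2,\\ \psi_\omega(y_\omega^*)=\max_y\psi_\omega(y)&\text{if }\omega>1/2.\end{cases}
\]
For $0<y<1$ we have
\begin{equation}\label{eq:psiphi}
\psi_W(y)\le\phi_W(y)\qquad\text{and}\qquad\psi_W(y)\le\phi_{W/2}(y).
\end{equation}
Indeed, these inequalities are equivalent to $(1-3y)^2\ge0$ and $(1-y-2\sqrt y)^2\ge0$. They are tight at $y=1/3$ and at $y=3-2\sqrt2$, respectively.

\begin{lemma}\label{lem:G}
Every admissible $W<1$ satisfies $g(W)\le\log G$. Also $G\ge\sqrt5-1$, and~\eqref{eq:G} takes this value at $\alpha=(5+\sqrt5)/4$.
\end{lemma}

\begin{proof}
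The function $g$ is concave, with its maximum at $2/5$.

Suppose that $\omega\le1/2$. Evaluating $g$ at $1-1/\sqrt2$ and $1/2$ gives $g(\omega)>0.307>\log(\sqrt5-1)$. Any other admissible $W<1$ is at most $1/4$ or at least $2-\sqrt2$, and there $g<0.3$.

Suppose that $\omega>1/2$. Since $\omega/2<2/5<\omega$, it is enough to consider $W=\omega$ and $W=\omega/2$. In both cases $\phi_W$ and $\psi_\omega$ agree at some point, so $g(W)=\min\phi_W\le\max\psi_\omega=\log G$. Finally, $y=\sqrt5-2$ satisfies $2(1-y)=(1+y)^2$, so $\log G\ge\psi_\omega(y)=\log(\sqrt5-1)$. Equality holds when $y_\omega^*=y$, that is, when $\alpha=(5+\sqrt5)/4$.
\end{proof}

Corollary~\ref{cor:liminf} follows from Theorem~\ref{thm:G}, this lemma and the continuity of~\eqref{eq:G}.

\subsection{Lower bound}\label{sec:lb}

The hard distribution has about $c_1n$ elements of one probability, about $c_2n$ elements of twice that probability, and a light tail. If $\omega\le1/2$, put
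\[
c_1=\omega,\qquad c_2=0,\qquad y=y_\omega,\qquad z=1/y.
\]
If $\omega>1/2$, put
\[
c_1=\frac{\omega^2-4\omega+2}{2-3\omega},\qquad c_2=\frac{(2\omega-1)(1-\omega)}{2-3\omega},\qquad y=y_\omega^*,\qquad z=\frac2{1-y}.
\]
In both cases $c_1>0$, $c_2\ge0$, $c_1+2c_2=\omega$ and $1<z<6$. Let $c_0=1-c_1-c_2$, and for $0<a<1$ let
\[
\Phi(a)=\frac\omega2\log z-c_0\log(1-a)-\sum_{i=1}^2c_i\log(1-a+az^i).
\]

\begin{lemma}\label{lem:Phi}
The minimum of $\Phi$ is $\log G$.
\end{lemma}

\begin{proof}
Since $\Phi$ is convex, it suffices to find a stationary point with this value. In terms of $\eta=a/(1-a)$,
\[
\Phi=\frac\omega2\log z+\log(1+\eta)-\sum_{i=1}^2c_i\log(1+\eta z^i).
\]
This is stationary at $\eta=y$ if $\sum_{i=1}^2c_i\frac{yz^i}{1+yz^i}=\frac y{1+y}$.

If $\omega\le1/2$, both sides equal $\omega/2$, and the value is $\phi_\omega(y_\omega)$. If $\omega>1/2$, let $v=\frac{1-y}{1+y}=\frac\omega{2-2\omega}$. Then $1+yz^i=v^{-i}$ for $i=1,2$. The condition becomes $c_1+c_2(1+v)=1/2$, which holds because $c_2(1-v)=\omega-1/2$. The value is $\frac\omega2\log(zv^2)+\log(1+y)=\psi_\omega(y_\omega^*)$.
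\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:G}]
Let $N=\omega n$, a power of $2$. Define a dyadic distribution $\mu$ with $n_2=\lfloor c_2n\rfloor$ elements of probability $2/N$ and $n_1=N-2n_2-1$ elements of probability $1/N$. The other $n_0$ elements form the tail. Their probabilities are $\frac1{2N},\frac1{4N},\ldots$, with the last value repeated, for a total of $1/N$. Note that $n_1\le c_1n+1$ and $n_0\ge c_0n$.

A splitter meets the tail in a set whose mass is a multiple of $1/N$. So either the splitter or its complement avoids the tail.

Let $0<k<n$, and let $A$ contain each element independently with probability $a=k/n$. By Markov's inequality for $z^{N\mu(A)}$, the probability that $A$ is a splitter avoiding the tail is at most
\[
z^{-N/2}(1-a)^{n_0}(1-a+az)^{n_1}(1-a+az^2)^{n_2}\le z\,2^{-n\Phi(a)}\le6G^{-n}.
\]
Since $\Pr[|A|=k]=\Omega(n^{-1/2})$, such splitters form an $O(\sqrt n)G^{-n}$ fraction of the $k$-sets. By complementation, the same bound holds for splitters that contain the tail. Hence any fixed question splits a uniformly random permutation of $\mu$ with probability $O(\sqrt n)G^{-n}$. The bound now follows from (F3).
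\end{proof}

\subsection{A random set of expected mass one half}\label{sec:key}

Fix a dyadic distribution $\mu$. Put $\theta(p)=1-2^{-Tp}$, where $T>0$ is chosen so that
\[
\sum_x\mu_x\theta(\mu_x)=\frac12,\qquad\text{or equivalently}\qquad\sum_x\mu_x2^{-T\mu_x}=\frac12.
\]
Since $Tp\,2^{-Tp}\le1$, we have $T\le2n$. Let $P$ be the law of the random set that contains each $x$ independently with probability $\theta(\mu_x)$. This is the set of elements seen in a Poisson number of samples from $\mu$.

Call $\mu$ \emph{concentrated} if $T<n/50$. In that case $\sum_x\theta(\mu_x)\le T<n/50$, so the $\lceil n/50\rceil$ heaviest elements have mass at least $\sum_x\mu_x\theta(\mu_x)=1/2$. By (F2), a prefix of them is a splitter.

For all other distributions, the next lemma lets us compare $P$ with a measure that treats all elements alike.

\begin{lemma}\label{lem:key}
There is an absolute constant $c>0$ such that for every $T\in[n/50,2n]$ there are $y\in[c,1)$ and $\lambda\ge T+cn$ satisfying:
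\begin{enumerate}
\item[(i)] $2^{Tp}-1\le y2^{\lambda p}$ whenever $p=2^j$ with $j\in\mathbb Z$;
\item[(ii)] $n\log(1+y)+\lambda/2-T\le n\log G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For admissible $W$, let $\rho_W=2^{T/(Wn)}$ and $t_W=\frac{\rho_W-1}{\rho_W+1}$. Suppose that we have an admissible $W<2$ and a number $y$ with
\begin{equation}\label{eq:window}
t_{2W}\le y\le t_W.
\end{equation}
Write $\rho=\rho_W$ and $p_1=1/(Wn)$, and define $\lambda$ by $y2^{\lambda p_1}=\rho-1$. Then (i) is an equality at $p_1$. At $p_1/2$ and at $2p_1$, it is equivalent to the left and right inequalities of~\eqref{eq:window}, respectively. The function $p\mapsto\log(2^{Tp}-1)-\lambda p$ is concave, so (i) holds at all other powers of $2$ as well.

The left side of (ii) equals $n\Psi$, where
\[
\Psi=\log(1+y)+\frac W2\log\frac{\rho-1}{y\rho^2}.
\]
Since $(\rho-1)/\rho^2\le1/4$, we always have $\Psi\le\phi_W(y)$. If $y=t_W$, then $\Psi=\psi_W(y)$.

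We now choose $W$ and $y$. Let $V$ be the least admissible number below $2$ with $t_V\le y_V$. It exists because this inequality holds for $V\in[1,2)$ and fails as $V\to0$.

If $t_V\le y_{V/2}$, take $W=V/2$ and $y=y_W$. The minimality of $V$ gives~\eqref{eq:window}, and $\Psi\le g(W)$.

Otherwise, take $W=V$ and $y=t_W$, so that $y_{W/2}<y\le y_W$ and $\Psi=\psi_W(y)$. We use~\eqref{eq:psiphi} and the sign of $\psi_W'$.
\begin{itemize}
\item If $W\le1/2$, then $y\le y_W\le y_W^*$, so $\Psi\le\psi_W(y_W)\le g(W)$.
\item If $W\ge2-\sqrt2$, then $y_W^*\le y_{W/2}<y$, so $\Psi\le\psi_W(y_{W/2})\le g(W/2)$.
\item Otherwise $W=\omega>1/2$, so $\Psi\le\max\psi_\omega=\log G$.
\end{itemize}
By Lemma~\ref{lem:G}, (ii) holds in every case.

Finally, $\rho_{2W}\ge2^{1/200}$, so $y\ge t_{2W}=\Omega(1)$. In every case $y\le y_W$, which gives $W=\Omega(1)$ and $\rho=O(1)$. Since $2^{(\lambda-T)p_1}=\frac{\rho-1}{y\rho}\ge1+1/\rho$, we get $\lambda-T=\Omega(n)$.
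\end{proof}

Suppose that $\mu$ is not concentrated, and take $y$ and $\lambda$ from the lemma. Define the product measure $R$ and the \emph{slack} $s$ by
\[
R(A)=\frac{y^{|A|}}{(1+y)^n},\qquad s(p)=\frac{y2^{\lambda p}}{2^{Tp}-1}.
\]
By (i), $s(\mu_x)\ge1$ on the support of $\mu$. For subsets $A$ of the support we have $P(A)=2^{-T}\prod_{x\in A}(2^{T\mu_x}-1)$, so (ii) gives
\begin{equation}\label{eq:star}
P(A)\prod_{x\in A}s(\mu_x)\le G^n\,2^{\lambda(\mu(A)-1/2)}R(A).
\end{equation}
Taking logarithms and averaging over $A\sim P$, we obtain
\begin{equation}\label{eq:KL}
D(P\|R)\le n\log G-\Delta(\mu),\qquad\text{where }\Delta(\mu):=\sum_{x:\,\mu_x>0}\theta(\mu_x)\log s(\mu_x)\ge0.
\end{equation}
For concentrated $\mu$ we define $\Delta(\mu)=n/10$.

\subsection{An explicit set of questions}\label{sec:explicit}

\paragraph{Descriptions.}
Let $b=\lceil\sqrt{\log n}\rceil$, and divide $X_n$ into $\lceil n/b\rceil$ blocks of size at most $b$. A \emph{type} in a block $B$ is a nonempty family of the form
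\[
\{S\subseteq B:|S\cap C_i|=k_i\text{ for all }i\},
\]
where $(C_i)$ is a partition of $B$. A type is determined by the partition and any one member, so there are at most $(2b)^b$ types. Each has $U_B$-measure at least $4^{-b}$.

For each integer $0\le j\le2b$, greedily build a list of subsets of $B$ that meets every type of measure at least $2^{-j}$. By averaging, at each step some subset belongs to at least a $2^{-j}$ fraction of the types still to be met. So the list has at most $1+2^jb\ln(2b)$ members. The lists for a block can be computed in time $b^{O(b)}=n^{o(1)}$.

A \emph{codeword} consists of $j$ followed by a position in list $j$. Codewords are prefix-free, and every type $\tau$ contains a set with a codeword of length at most $\log(1/U_B(\tau))+O(\log b)$. A \emph{description} of a subset of $X_n$ is a concatenation of one codeword for each block.

\begin{lemma}\label{lem:desc}
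Let $\delta=n^{-5/4}$. Every dyadic $\mu$ has a splitter whose elements have probability at least $\delta$, and which has a description of length at most
\[
n\log G-\Delta(\mu)+O\bigl((n/b)\log^2b\bigr).
\]
\end{lemma}

\begin{proof}
Partition each block $B$ into the level sets of $\mu$. Let $\tau_B(A)$ be the resulting type of $A\cap B$, and put
\[
\ell(A)=\sum_B\log\frac1{U_B(\tau_B(A))}.
\]
Replacing each $A\cap B$ by a listed set of the same type preserves the multiset of probabilities, and gives a description of length at most $\ell(A)+O((n/b)\log b)$. It therefore suffices to bound $\ell$ on a suitable splitter.

If $\mu$ is concentrated, take the splitter $A$ formed by the heaviest elements. They have probability at least $1/(2n)\ge\delta$, and $|A|\le\lceil n/50\rceil$. Applying~\eqref{eq:U} in each block with inclusion probability $1/50$ gives $\ell(A)\le nh(1/50)+O((n/b)\log b)$. This is enough, since $h(1/50)<0.15$ and $\log G>0.3$.

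Otherwise, let $A\sim P$. By~\eqref{eq:U}, the data processing inequality and additivity of divergence over blocks,
\[
\E\,\ell(A)\le D(P\|R)+\sum_B\bigl(H(\tau_B(A))+\log(b+1)\bigr).
\]
We claim that $H(\tau_B(A))=O(\log^2b)$. The indicators of the elements with $\theta(\mu_x)\notin(1/b,1-1/b)$ have total entropy at most $b\,h(1/b)=O(\log b)$. The other elements satisfy $1/b<T\mu_x<\log b$. They occupy $O(\log b)$ levels, and the count at each level has entropy at most $\log(b+1)$. This proves the claim. By~\eqref{eq:KL}, $\E\,\ell(A)$ obeys the bound in the lemma.

It remains to turn $A$ into a splitter. We have $\sum_x\mu_x^2(1-\theta(\mu_x))\le1/T\le50/n$. This sum bounds both the variance of $\mu(A)$ and $\E\max_{x\notin A}\mu_x^2$, so
\begin{equation}\label{eq:fluct}
\E|\mu(A)-1/2|=O(n^{-1/2}),\qquad\E\max_{x\notin A}\mu_x=O(n^{-1/2}).
\end{equation}
We modify $A$ in three steps.
\begin{enumerate}
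\item Delete the elements of probability below $\delta$. Their expected number is at most $nT\delta=O(n^{3/4})$, and their expected mass is $O(n^{-1/2})$.
\item While the mass is below $1/2$, add an element of probability at least $\delta$. This is possible because such elements have total mass at least $1-n\delta\ge1/2$.
\item Delete the lightest elements until the mass is exactly $1/2$, using (F2).
\end{enumerate}
By~\eqref{eq:fluct}, the last two steps move $O(n^{-1/2})$ mass in expectation, and hence $O(n^{-1/2}/\delta)=O(n^{3/4})$ elements. Moving one element changes $\ell$ by at most $2b$. So $\E\,\ell$ grows by $O(bn^{3/4})$, which is absorbed by the error term. Some outcome is therefore a splitter of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\Lambda$ be an integer within $1$ of $n\log G+n/\sqrt b$. For $\sigma\in\{0,1\}^\Lambda$, let $Q_\sigma$ be the set described by a prefix of $\sigma$, or the empty set if there is none. Decoding takes polynomial time. The set of questions is optimal by Lemma~\ref{lem:desc} and (F3).

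Given a dyadic $\mu$, consider only sets whose elements have probability at least $\delta$. Their masses are multiples of the least power of $2$ that is at least $\delta$, so they take at most $n^{5/4}+1$ values. Dynamic programming over the blocks finds a shortest description for each possible mass, and in particular for mass $1/2$. By Lemma~\ref{lem:desc}, that description has length at most $\Lambda$. By (F3), fewer than $n$ such computations produce an optimal tree.
\end{proof}

\subsection{Upper bound within a polynomial factor}\label{sec:poly}

When $\Delta(\mu)$ is linear in $n$, it absorbs the error in Lemma~\ref{lem:desc}. For the remaining distributions we count splitters directly.

\begin{lemma}\label{lem:count}
If $\Delta(\mu)<n/200$, then $R(\Spl(\mu))\ge n^{-O(1)}G^{-n}$.
\end{lemma}

\begin{proof}
Such a $\mu$ is not concentrated, so $n/50\le T\le2n$. A \emph{level} is a nonzero value $p$ taken by $\mu$. Let $n_p$ be the number of elements of probability $p$, and let $m_p=\theta(p)n_p$. Thus $\sum_ppm_p=1/2$.

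Fix a large absolute constant $C$. Call $p$ \emph{light} if $Tp<1/C$, \emph{heavy} if $Tp>C$, and \emph{medium} otherwise. Lemma~\ref{lem:key} gives
\[
s(p)=\frac{y2^{(\lambda-T)p}}{\theta(p)}\ge\frac{c\,2^{cnp}}{\min(1,Tp)}.
\]
So we can choose $C\ge8/c$ such that $s(p)\ge4$ at all light and heavy levels.

Since $\theta(p)\ge\frac12Tp\,2^{-Tp}$, we have $\sum_pm_p\ge T/4\ge n/200$. The light and heavy levels contribute at most $\Delta(\mu)/2<n/400$ to this sum. There are $O(1)$ medium levels, so one of them, say $p_0$, has $n_{p_0}=\Omega(n)$. Note that $p_0=\Theta(1/n)$.

We will choose integers $0\le k_p\le n_p$ with $\sum_ppk_p=1/2$. Summing~\eqref{eq:star} over the sets that have $k_p$ elements at each level gives $G^nR(\Spl(\mu))\ge\prod_p\Gamma_p$, where
\[
\Gamma_p=\Pr[\mathrm{Bin}(n_p,\theta(p))=k_p]\,s(p)^{k_p}=\binom{n_p}{k_p}(y2^{\lambda p})^{k_p}2^{-Tpn_p}.
\]
For $p\ne p_0$ we make $pk_p$ a multiple of $p_0$, as follows.

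\emph{Heavy levels.} There are $O(\log n)$ of these. Take $k_p=\lceil m_p\rceil$. The binomial distribution has a mode at $k_p$ or $k_p-1$, and the ratio of its probabilities at $k_p$ and $k_p-1$ is at least $m_p/k_p\ge1/2$. Also $k_p\ge n_p/2$. Hence $\Gamma_p\ge2^{n_p}/(2(n_p+1))\ge1/2$. The rounding error is
\[
p|k_p-m_p|\le p\min(1,n2^{-Tp})=O((\log n)/n).
\]

\emph{Medium levels.} Take the largest integer $k_p\le m_p$ for which $pk_p$ is a multiple of $p_0$. Then $|k_p-m_p|=O(1)$. Since $\theta(p)$ is bounded away from $0$ and $1$, Stirling's formula gives $\Gamma_p=\Omega(n^{-1/2})$.

\emph{Light levels with $pn_p\ge Cp_0$.} These have $p\ge p_0/n$, so there are $O(\log n)$ of them. Obtain $k_p$ by rounding $m_p$ up to a multiple of $p_0/p$. Then $p|k_p-m_p|\le p_0$. Since $Tp/2\le\theta(p)\le Tp$ at light levels, we have $Tpn_p/2\le k_p\le2n_p/C$. Therefore
\[
\Gamma_p\ge(yn_p/k_p)^{k_p}4^{-k_p}\ge(cC/8)^{k_p}\ge1.
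\]

\emph{Other light levels.} Take $k_p=0$. Those with $p\ge n^{-2}$ number $O(\log n)$ and have mass below $Cp_0$ each. The rest have total mass at most $1/n$. So these levels have total mass $O((\log n)/n)$, and the product of their factors $\Gamma_p=2^{-Tpn_p}$ is at least $n^{-O(1)}$.

Altogether, $\sum_{p\ne p_0}p|k_p-m_p|=O((\log^2n)/n)$. Since $1/2$ is a multiple of $p_0$, the equation $\sum_ppk_p=1/2$ determines an integer $k_{p_0}$ within $O(\log^2n)$ of $m_{p_0}$. As $p_0$ is medium and $n_{p_0}=\Omega(n)$, this integer lies in $[0,n_{p_0}]$, and $\Gamma_{p_0}=\Omega(n^{-1/2})$. Multiplying the estimates gives $\prod_p\Gamma_p\ge n^{-O(1)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:G}]
Descriptions are prefix-free, so at most $G^n$ sets have a description of length at most $n\log G$. By Lemma~\ref{lem:desc}, these include a splitter of every $\mu$ with $\Delta(\mu)\ge n/200$.

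For every other dyadic $\mu$, Lemma~\ref{lem:count} and~\eqref{eq:U} give $U_{X_n}(\Spl(\mu))\ge n^{-O(1)}G^{-n}$. By (F4) and a union bound, $n^{O(1)}G^n$ independent samples from $U_{X_n}$ include a splitter of each such $\mu$ with positive probability. The union of the two families is optimal by (F3).
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Theorem~\ref{thm:one} places $\uH(n,1)-n$ between $\log n-3$ and $O(\log^{7/4}n)$. Is it $\Theta(\log n)$?
\item Theorem~\ref{thm:r} gives the leading constant for $r=o(\log n)$. What is the constant when $r=\Theta(\log n)$?
\item What is the true order of $\uO(n,0)/G(\alpha)^n$? Can an explicit set come within a polynomial factor of the optimum?
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{CG} B.~Chor and O.~Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM J. Comput.} 17(2), 1988.
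\bibitem{CRZ} G.~Cohen, H.~Randriam and G.~Z\'emor. Witness sets. In \emph{Coding Theory and Applications}, Springer, 2008.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner. \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}. Second edition, Cambridge University Press, 2011.
\bibitem{DFGM} Y.~Dagan, Y.~Filmus, A.~Gabizon and S.~Moran. Twenty (simple) questions. In \emph{STOC}, 2017. arXiv:1611.01655.
\bibitem{FM} Y.~Filmus and I.~Mehalel. Optimal sets of questions for Twenty Questions. \emph{SIAM J. Discrete Math.} 38(1):412--452, 2024. arXiv:2106.01737.
\bibitem{GW} J.~T. Gill III and W.~Wu. Twenty questions games always end with yes. arXiv:1002.4907, 2010.
\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Develop.} 31(2), 1987.
\bibitem{NSS} M.~Naor, L.~J. Schulman and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS}, 1995.
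\bibitem{Rissanen} J.~Rissanen. Bounds for weight balanced trees. \emph{IBM J. Res. Develop.} 17(2), 1973.
\end{thebibliography}

\end{document}
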